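\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\modd}{\operatorname{mod}}
\newcommand{\stmod}{\operatorname{\underline{mod}}}
\newcommand{\Mimo}{\operatorname{\bf Mimo}}
\newcommand{\Cok}{\operatorname{\bf Cok}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calT}{{\mathcal T}}
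\newcommand{\bS}{{\mathbb S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\begin{document}

\title{Morita theory for stable monomorphism categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $B$ be self-injective algebras without simple blocks over an algebraically closed field, and let $\calT_m(A)$ be the stable category of chains $X_1\subseteq\dots\subseteq X_m$ of $A$-modules. We prove that $A$ and $B$ are stably equivalent of Morita type if and only if $\calT_m(A)$ and $\calT_m(B)$ are equivalent as linear categories for all $m$. A given stable equivalence is of Morita type as soon as it extends to $\calT_m$ for one $m$ which is at least twice the Loewy length, and this bound is optimal up to a constant factor. In the same range we characterize the fractional Calabi-Yau property of $\calT_m(A)$ by a condition on bimodules. For every $n\geq1$ we construct a local Frobenius algebra in characteristic zero for which $\calT_m$ is fractionally Calabi-Yau exactly when $m\leq n$. The case $n=1$ answers a question of Luo and Zhu in the negative.
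\vskip5pt

{\it Key words and phrases. \ monomorphism categories, \ stable equivalences of Morita type, \ Serre functors, \ fractionally Calabi-Yau categories.}

{\it MSC2020: 16G70, 16D50, 16D90, 18G65.}
\end{abstract}

\maketitle

\section{Introduction}

Algebras are finite dimensional over a field $k$, modules are finitely generated right modules, and functors are $k$-linear. We write $D$ for the $k$-dual, $J$ for the radical and $\ell(A)$ for the Loewy length of $A$. Self-injective algebras are taken to be basic and without simple blocks. The field is algebraically closed in Sections \ref{sec:equiv}--\ref{sec:CY}.

\subsection{Background}

The monomorphism category $\calS_m(A)$ consists of the chains $X_1\subseteq\dots\subseteq X_m$ of $A$-modules. Its Auslander-Reiten translation was computed on objects by Ringel and Schmidmeier \cite{RS} for $m=2$, and by Xiong, Zhang and Zhang \cite{XZZ} for all $m$. Luo and Zhu extended the case $m=2$ to exact categories and drew the following consequence.

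\begin{thm}[{\cite[Theorem B and \S7]{LZ}}]\label{thm:LZ}
Let $\calC$ be a functorially finite Frobenius subcategory of the module category of a dualizing $k$-variety. If $\calC$ is stably $d$-Calabi-Yau, then each object $f$ of its stable monomorphism category satisfies
$$\tau f\cong(\Mimo\Cok f)[d-1],\qquad \tau^6f\cong f[6d-4].$$
\end{thm}

At the end of \cite[\S7]{LZ} they ask whether the first formula is an isomorphism of functors, and they suggest that the stable monomorphism category is fractionally Calabi-Yau. Both statements hold when $\calC$ is the module category of a symmetric algebra, by the description of the Serre functor due to Brightbill and Miemietz \cite{BM}; see also \cite{KLM}.

For a self-injective algebra $A$, let $\calT_m(A)$ be the stable category of $\calS_m(A)$, so that $\calT_1(A)=\stmod A$. The question above is an instance of a more basic one: how much more about $A$ is recorded in the categories $\calT_m(A)$ than in $\stmod A$? This leads to the Morita theory of stable categories. Brou\'e \cite{Br} singled out the stable equivalences of Morita type, which are given by bimodules. The difference between these and general stable equivalences is visible in the following results.

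\begin{thm}\label{thm:old}
Let $A$ and $B$ be self-injective algebras over an algebraically closed field, and let $F:\stmod A\to\stmod B$ be a triangle equivalence which matches the simple modules.
\begin{enumerate}
\item {\rm(Linckelmann \cite{Li})} If $F$ is of Morita type, then $A\cong B$.
\item {\rm(Rickard--Rouquier \cite{RR})} In general, the graded algebras associated with the radical filtrations of $A$ and $B$ are isomorphic.
\end{enumerate}
\end{thm}

\subsection{Main results}

We show that the categories $\calT_m(A)$ form a complete invariant for stable equivalence of Morita type. Let $o(B)$ be the order of the Nakayama automorphism of $B$ in the finite group of components of the algebraic group $\Aut(B)$. Thus $o(B)=1$ if $B$ is symmetric.

\begin{mainthm}\label{thm:A}
For self-injective algebras $A$ and $B$ over an algebraically closed field, the following are equivalent.
\begin{enumerate}
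\item $A$ and $B$ are stably equivalent of Morita type.
\item $\calT_m(A)$ and $\calT_m(B)$ are equivalent as $k$-linear categories for every $m\geq1$.
\item $\calT_m(A)$ and $\calT_m(B)$ are equivalent as $k$-linear categories for some $m\geq 2\ell(A)$ with $m+1$ prime to $o(B)$.
\end{enumerate}
\end{mainthm}

There is also a statement for individual functors, with no condition on $o(B)$. The constant chains $\iota_1M=(M=\dots=M)$ embed $\stmod A$ in $\calT_m(A)$. We say that an equivalence $\Phi:\calT_m(A)\to\calT_m(B)$ {\bf extends} an equivalence $F:\stmod A\to\stmod B$ if $\Phi\iota_1\cong\iota_1F$.

\begin{mainthm}\label{thm:B}
Let $A$ and $B$ be as in Theorem \ref{thm:A}, and let $m\geq2\ell(A)$. An equivalence $F:\stmod A\to\stmod B$ is of Morita type if and only if it extends to an equivalence $\calT_m(A)\to\calT_m(B)$.
\end{mainthm}

We return to the question of Luo and Zhu. As in \cite{LZ}, Calabi-Yau conditions refer to isomorphisms of $k$-linear functors. A triangulated category with Serre functor $\bS$ is fractionally Calabi-Yau if $\bS^r\cong[s]$ for some $r\geq1$ and $s\in\mathbb Z$. In Section \ref{sec:prelim} we recall an autoequivalence $\rho$ of $\calT_m(A)$ which is $\Mimo\Cok$ when $m=2$.

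\begin{mainthm}\label{thm:C}
Let $A$ be a connected self-injective algebra over an algebraically closed field, and let $m\geq2\ell(A)$.
\begin{enumerate}
\item The functors $\tau$ and $\rho[d-1]$ on $\calT_m(A)$ are isomorphic if and only if the bimodules $DA$ and $\Omega_{A^e}^{-d-1}(A)$ are stably isomorphic.
\item $\calT_m(A)$ is fractionally Calabi-Yau if and only if the bimodules $(DA)^{\otimes_A r}$ and $\Omega_{A^e}^{-s}(A)$ are stably isomorphic for some $r\geq1$ and $s\in\mathbb Z$.
\end{enumerate}
The ``if'' parts hold for every $m\geq1$.
\end{mainthm}

All three theorems need a bound on $m$ which grows with the algebra. For integers $a,b\geq3$ with $\frac1a+\frac1b<\frac12$, consider the local Frobenius algebras
$$\Lambda_0=k[x,y]/(x^a,y^b),\qquad \Lambda_1=k\la\!\la x,y\ra\!\ra/(x^a,\ y^b,\ yx-xy-x^{a-1}y^{b-1}).$$

\begin{mainthm}\label{thm:D}
Let $k$ be any field.
\begin{enumerate}
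\item If $\frac1a+\frac1b<\frac1{m+1}$, then some stable equivalence between $\Lambda_0$ and $\Lambda_1$ extends to an equivalence $\calT_m(\Lambda_0)\to\calT_m(\Lambda_1)$. Moreover $\tau\cong\rho[-2]$ and $\bS^{m+1}\cong[-2]$ on $\calT_m(\Lambda_1)$.
\item If $m\geq a-1$, then $\tau\not\cong\rho[-2]$ on $\calT_m(\Lambda_1)$. If in addition $\operatorname{char}k=0$, then $\calT_m(\Lambda_1)$ is not fractionally Calabi-Yau.
\item $\Lambda_0$ and $\Lambda_1$ are not stably equivalent of Morita type.
\end{enumerate}
\end{mainthm}

Several comments on these statements are in order.

\begin{enumerate}[label=(\roman*)]
\item {\bf The question of Luo and Zhu.} Take $(a,b)=(3,7)$. The algebra $\Lambda_1$ has dimension $21$. By Theorem \ref{thm:D}(1) for $m=1$, the category $\modd\Lambda_1$ satisfies the hypotheses of Theorem \ref{thm:LZ} with $d=-1$. By Theorem \ref{thm:D}(2) for $m=2$, the functorial formula fails over every field, and in characteristic zero there is no fractional Calabi-Yau dimension. More generally, take $a=n+2$ and $b>(n+1)(n+2)$ in characteristic zero. Then $\calT_m(\Lambda_1)$ is fractionally Calabi-Yau if and only if $m\leq n$.

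\item {\bf The size of $m$.} For $a=b=2m+3$, Theorem \ref{thm:D}(1) applies and both algebras have Loewy length $4m+5$. So the bound $2\ell(A)$ is optimal up to a constant factor.

\item {\bf Objects and morphisms.} Every stable equivalence induces a bijection between the indecomposable objects of $\calT_m(A)$ and $\calT_m(B)$, by \cite{GKKP}. The additional information in Theorem \ref{thm:A} is therefore carried by morphisms. We assume no compatibility with triangles or enhancements, and no compatibility between different values of $m$.

\item {\bf Comparison of methods.} Filtered objects were used by Beilinson \cite{Be} to rigidify triangulated categories, and radical filtrations are the basis of \cite{RR}. We place the radical filtration of a projective module in a chain in two interleaved ways. The stable morphisms from the first kind of chain to the second give the radical of $A$ itself, where \cite{RR} obtains its associated graded. To reduce to equivalences which match simple modules, we use noncommutative deformations in the sense of Laudal \cite{La}. Theorem \ref{thm:D} has an independent proof, using lattices with connections over a valuation ring.

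\item {\bf Related results and remaining questions.} Ivanov and Volkov \cite{IV} proved that $\stmod A$ is $d$-Calabi-Yau exactly when the bimodule condition in Theorem \ref{thm:C}(1) holds up to an automorphism acting trivially on $\stmod A$. Long chains detect this automorphism. Jasso and Muro \cite{JM} gave an example, in characteristic two, of a triangulated Calabi-Yau structure which lifts to no enhancement. We do not know whether the condition on $o(B)$ in Theorem \ref{thm:A}(3) is needed, and our examples all have $d=-1$.
\end{enumerate}

\subsection{Outline of the paper}
Section \ref{sec:prelim} collects facts about $\calT_m(A)$ and its Serre functor. In Section \ref{sec:equiv} we show that an abstract equivalence can be normalized so as to extend a stable equivalence. Section \ref{sec:sms} provides the reduction to equivalences which match simple modules. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:rec}, and Theorem \ref{thm:C} in Section \ref{sec:CY}. Section \ref{sec:ex} treats the examples and proves Theorem \ref{thm:D}.

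\section{Stable monomorphism categories}\label{sec:prelim}

Let $A$ be self-injective. We use the following standard facts freely. A module without projective summands is annihilated by $\soc A$, and no non-zero map from it to a simple module factors through a projective module. Two such modules are isomorphic if they are stably isomorphic. A module with no non-zero stable maps to simple modules is projective, and dually.

\subsection{Chains and their stable categories}
Let $H_m$ be the path algebra of the linearly oriented quiver with $m$ vertices. An $A\otimes H_m$-module is a sequence $X_1\to\dots\to X_m$ of $A$-modules. For $X\in\calS_m(A)$, put $X_0=0$ and $\gr_jX=X_j/X_{j-1}$. For a module $M$ and $1\leq i\leq m$, let $\iota_iM$ be the chain with $M$ in the positions $\geq i$ and $0$ elsewhere. Let $\sigma_iM$ be the sequence with $M$ in position $i$ and $0$ elsewhere. We also put $\sigma_0=\iota_1$.

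The algebra $A\otimes H_m$ is Gorenstein, and $\calS_m(A)$ is its category of Gorenstein projective modules \cite{Z}. Thus $\calS_m(A)$ is a Frobenius category, whose projective objects are the direct sums of chains $\iota_iP$ with $P$ projective. Its stable category $\calT_m(A)$ is $\Hom$-finite and Krull-Schmidt, and it is equivalent to the singularity category of $A\otimes H_m$ by \cite[Theorem 4.4.1]{Bu}. So every sequence defines an object of $\calT_m(A)$, and short exact sequences give triangles. For $m=2$ this passage is the functor $\Mimo$ of \cite{LZ}.

An unadorned $\Hom$ is taken in $\calT_m$. For $X\in\calS_m(A)$ and $1\leq i\leq m$ we have
\begin{equation}\label{eq:adj}
\Hom(\iota_iM,X)=\sHom_A(M,X_i),\qquad \Hom(X,\sigma_iM)=\sHom_A(\gr_iX,M).
\end{equation}
Indeed, these adjunctions hold in bounded derived categories, with $\gr_i$ read as a cone, and all four functors preserve perfect complexes. The first formula is valid for arbitrary sequences $X$. In particular $\iota_i$ and $\sigma_i$ are fully faithful on $\stmod A$. Let $\calD_i$ be the essential image of $\iota_i$. Let $\calR_j$ be the essential image of $\sigma_j$, with $j$ read modulo $m+1$. We call the objects of the categories $\calR_j$ {\bf boundary objects}. Note that $\calR_0=\calD_1$.

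\begin{lem}\label{lem:basic}
Every object of $\calT_m(A)$ is isomorphic to a chain $X$ such that no $\gr_jX$ has a non-zero projective summand. An object $X$ lies in $\calD_i$ if and only if $\Hom(X,\calR_j)=0$ for all $j\in\{1,\dots,m\}\setminus\{i\}$.
\end{lem}
\begin{proof}
A projective summand $P$ of $\gr_jX$ lifts to $X_j$. This gives an inflation $\iota_jP\to X$ in $\calS_m(A)$, which splits. Removing such summands proves the first assertion. The second follows from the first and \eqref{eq:adj}.
\end{proof}

\subsection{The Serre functor}
Let $\nu$ be the functor $-\otimes_ADA$, applied termwise, and let $\rho$ be derived tensoring over $H_m$ with $DH_m$. They are commuting triangle autoequivalences of $\calT_m(A)$. On chains,
$$\rho X=(X_m\to X_m/X_1\to\dots\to X_m/X_{m-1}).$$
So $\rho=\Mimo\Cok$ for $m=2$. The singularity category of a Gorenstein algebra $\Gamma$ has Serre functor $-\otimes^{\bf L}_\Gamma D\Gamma[-1]$, see \cite[Chapter 6]{Kr}. The $(m+1)$-st derived tensor power of $DH_m$ is isomorphic to $H_m[m-1]$ in the derived category of bimodules \cite{MY}. Hence the Serre functor and the Auslander-Reiten translation of $\calT_m(A)$ satisfy
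\begin{equation}\label{eq:serre}
\bS\cong\nu\rho[-1],\qquad \tau\cong\nu\rho[-2],\qquad \bS^{m+1}\cong\nu^{m+1}[-2].
\end{equation}
See \cite{BM} for a treatment by means of $N$-complexes.

\begin{lem}\label{lem:boundary}
Let $m\geq2$.
\begin{enumerate}
\item Each $\calR_j$ is a thick subcategory and $\bS\calR_j=\calR_{j+1}$. We have $\Hom(\calR_i,\calR_j)=0$ unless $j\in\{i,i+1\}$. In particular $\calR_i\cap\calR_j=0$ for $i\neq j$.
\item If $\Hom(\rho X[-1],X)=0$, then $X$ is a direct sum of boundary objects.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $\rho\sigma_0\cong\sigma_1$ and $\rho\sigma_m\cong\sigma_0$. For $1\leq j<m$, the exact sequence $0\to\iota_{j+1}M\to\iota_jM\to\sigma_jM\to0$ gives $\rho\sigma_j\cong\sigma_{j+1}[1]$. Thus $\bS\calR_j=\calR_{j+1}$. By Lemma \ref{lem:basic}, $\calR_0$ is thick and $\Hom(\calR_0,\calR_j)=0$ for $2\leq j\leq m$. Now apply powers of $\bS$.

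(2) For a chain $X$, the exact sequences $0\to X_j\to X_m\oplus X_j/X_{j-1}\to X_m/X_{j-1}\to0$ form an exact sequence
$$0\to X\to\sigma_0X_m\oplus\bigoplus_{j=1}^m\sigma_j\gr_jX\to\rho X\to0.$$
By assumption the associated triangle splits. So $X$ is a summand of the middle term in $\calT_m(A)$, and the Krull-Schmidt property gives the assertion.
\end{proof}

\subsection{Stable equivalences of Morita type}\label{subsec:morita}
An equivalence $G:\stmod A\to\stmod B$ is of {\bf Morita type} if $G\cong-\otimes_AM$ for a pair of bimodules ${}_AM_B$ and ${}_BN_A$, projective on either side, such that $M\otimes_BN\cong A\oplus P$ and $N\otimes_AM\cong B\oplus Q$ with projective bimodules $P$ and $Q$.

Tensoring a chain with a projective bimodule gives a projective chain. Therefore $-\otimes_AM$, applied termwise, is a triangle equivalence $G_m:\calT_m(A)\to\calT_m(B)$ extending $G$. It commutes with $\rho$, because $-\otimes_AM$ is exact. Every equivalence commutes with Serre functors, so $G_m$ also commutes with $\nu$ by \eqref{eq:serre}.

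\begin{thm}\label{thm:cited}
Let $A$ and $B$ be self-injective algebras over an algebraically closed field.
\begin{enumerate}
\item {\rm\cite[Theorem 3.2]{Ri}} A stable equivalence induced by an exact functor $\modd A\to\modd B$ is of Morita type.
\item {\rm\cite[Theorem 2.1]{Li}} Let $A$ be connected, and let $M$ induce a stable self-equivalence of Morita type of $A$ which sends simple modules to simple modules. Then $M$ is the direct sum of an invertible bimodule and a projective bimodule.
\end{enumerate}
\end{thm}

\section{Equivalences between stable monomorphism categories}\label{sec:equiv}

In this section $A$ and $B$ are self-injective, $m\geq2$, and $\Phi:\calT_m(A)\to\calT_m(B)$ is a $k$-linear equivalence.

\subsection{Extensions of stable equivalences}

\begin{lem}\label{lem:compat}
Suppose that $\Phi$ extends $F$. Then there are natural isomorphisms $(\Phi X)_i\cong F(X_i)$ and $\gr_i\Phi X\cong F(\gr_iX)$ in $\stmod B$. The former are compatible with the maps from position $i$ to position $i+1$.
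\end{lem}
\begin{proof}
The functor $\Phi$ preserves $\calR_0$ and commutes with $\bS$, so it preserves every $\calR_j$. By Lemma \ref{lem:basic} it preserves every $\calD_i$. Hence $\Phi\iota_i\cong\iota_iF_i$ and $\Phi\sigma_i\cong\sigma_iF'_i$ for equivalences $F_i$ and $F_i'$, with $F_1=F$.

The inclusion $\iota_{i+1}M\to\iota_iM$ becomes bijective under $\Hom(Z,-)$ for each $Z\in\calD_{i+1}$. Its image under $\Phi$ has the same property. By \eqref{eq:adj}, this image corresponds to a natural isomorphism $F_{i+1}M\to F_iM$. We can thus choose isomorphisms $\Phi\iota_i\cong\iota_iF$ compatible with all these inclusions. Passing to right adjoints gives compatible isomorphisms $(\Phi X)_i\cong F(X_i)$.

Passing to left adjoints in $\Phi\sigma_i\cong\sigma_iF_i'$ gives $\gr_i\Phi\cong F_i'\gr_i$. As $\gr_i\iota_i=\Id$, we get $F_i'\cong\gr_i\Phi\iota_i\cong F$.
\end{proof}

\subsection{Recognizing the constant chains}
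The next lemma adapts the classical argument that stable equivalences commute with $\tau$ on objects.

\begin{lem}\label{lem:shift}
We have $\Phi(X[1])\cong(\Phi X)[1]$ for every object $X$.
\end{lem}
\begin{proof}
Let $X$ be indecomposable, with Auslander-Reiten triangle $\tau X\to E\to X\to\bS X$. Suppose that $E=0$. Then $X\cong\bS X$, and every non-zero map from an indecomposable object to $X$ is invertible. By \eqref{eq:adj} and Serre duality, some indecomposable boundary object has a non-zero map to $X$. So $X\in\calR_j\cap\calR_{j+1}=0$ for some $j$, a contradiction.

Thus $E\neq0$. Then $E\to X$ is the minimal right almost split map, and the non-zero map $\tau X\to E$ is its right minimal weak kernel. These descriptions involve only the additive category, so $\Phi\tau X\cong\tau\Phi X$. It remains to use $X[1]\cong\bS\tau^{-1}X$.
\end{proof}

\begin{prop}\label{prop:normal}
Suppose that $m\geq3$ and that $m+1$ is prime to $o(B)$. Then there is an autoequivalence $\Psi$ of $\calT_m(A)$, given on each block of $A$ by a power of $\bS$, such that $\Phi\Psi$ extends a stable equivalence.
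\end{prop}
\begin{proof}
Let $\calD\subseteq\calT_m(B)$ be the essential image of $\calR_0$ under $\Phi$, and put
$$Z_0=\Phi\sigma_0(A/J),\qquad Z=\bigoplus_{j=2}^m\Phi\sigma_j(A/J).$$
Perpendicular categories will refer to $\Hom$ in degree zero. By \eqref{eq:adj} and Lemma \ref{lem:basic}, we have $\calD={}^\perp Z$ and $Z\in Z_0^\perp=\calD^\perp$. It follows that $\calD={}^\perp(Z_0^\perp)$. Also $\calD$ is closed under extensions and summands, so it is thick by Lemma \ref{lem:shift}.

{\it Step 1: $\nu\calD=\calD$.} Each $g\in\Aut(B)$ induces an autoequivalence $g_*$ of $\calT_m(B)$. Let $U$ be the set of $g$ in the identity component $\Aut(B)^\circ$ with $\Hom(g_*Z_0,Z)=0$. Represent $Z_0$ and $Z[-1]$ by chains. The condition then says that $\Ext^1_{B\otimes H_m}(g_*Z_0,Z[-1])=0$, so $U$ is open by upper semicontinuity. It contains $1$. For $g\in U$ we have $g_*Z_0\in\calD$, hence $Z_0^\perp\subseteq(g_*Z_0)^\perp$ and
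$$g_*\calD={}^\perp\big((g_*Z_0)^\perp\big)\subseteq{}^\perp(Z_0^\perp)=\calD.$$
A non-empty open subset of a connected algebraic group generates it as a monoid. So $\Aut(B)^\circ$ preserves $\calD$, and $\nu^{o(B)}\calD=\calD$. On the other hand $\bS^{m+1}\calD=\calD$, so $\nu^{m+1}\calD=\calD$ by \eqref{eq:serre}. The two exponents are coprime, which proves the claim.

{\it Step 2: each indecomposable $X\in\calD$ is a boundary object.} In $\calT_m(A)$ we have $\Hom(\bS\calR_0,\calR_0)=0$, so $\Hom(\bS\calD,\calD)=0$. By Step 1,
$$\Hom(\rho X[-1],X)\cong\Hom(\bS\nu^{-1}X,X)=0.$$
By Lemma \ref{lem:boundary}, $X\in\calR_{c(X)}$ for a unique $c(X)\in\mathbb Z/(m+1)$.

{\it Step 3: if $X,Y\in\calD$ are indecomposable and $\Hom(X,Y)\neq0$, then $c(X)=c(Y)$.} Otherwise $c(Y)=c(X)+1$. Complete a non-zero map $X\to Y$ to a triangle in $\calD$ and apply $\bS^{-c(X)}$. This gives a triangle
$$W\to\sigma_0M\to\sigma_1N\to W[1],$$
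whose middle map corresponds to a non-zero stable map $f:M\to N$. By Step 2 we can write $W\cong\bigoplus_{j=0}^m\sigma_jN_j$. The triangle shows that $W_2\to W_m\cong M$ is a stable isomorphism. Since $m\geq3$, this forces $N_m=0$ in $\stmod B$. Then $W_1\to W_m\cong M$ is a split epimorphism in $\stmod B$. Its composite with $f$ is zero, so $f=0$, a contradiction.

{\it Step 4.} Clearly $c(X[1])=c(X)$. The simple modules of a block of $A$ are linked by extensions, and every indecomposable object of $\stmod A$ has a non-zero map to a simple module. By Step 3 and Lemma \ref{lem:shift}, $c$ is therefore constant on the indecomposable objects coming from one block. Let $\Psi$ be $\bS^{-c}$ on that block. Then $\Phi\Psi$ maps $\calR_0$ into $\calR_0$, and hence each $\calR_j$ into $\calR_j$. Conversely, if $\Phi\Psi X\in\calR_0$, then $\Hom(X,\calR_j)=0$ for $2\leq j\leq m$, so $X\in\calR_0$. Thus $\Phi\Psi$ restricts to an equivalence between the categories $\calR_0$.
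\end{proof}

\section{Simple-minded systems and deformations}\label{sec:sms}

Let $B$ be self-injective. Modules $E_1,\dots,E_n$ form a {\bf simple-minded system} \cite{KL} if $\dim\sHom_B(E_i,E_j)=\delta_{ij}$ and every object of $\stmod B$ is an iterated extension of the $E_i$. We need to regard such a system as the set of simple modules of another algebra. The tool is the Maurer-Cartan description of the noncommutative deformations of \cite{La}. An approach by $A_\infty$-algebras is suggested in the introduction of \cite{RR}; compare also \cite{Fu} for negative cluster categories. We include a proof.

\begin{prop}\label{prop:sms}
Let $E_1,\dots,E_n$ be a simple-minded system over $B$. There are a self-injective algebra $R$, with simple modules $S_1,\dots,S_n$, and a stable equivalence of Morita type $G:\stmod R\to\stmod B$ with $GS_i\cong E_i$.
\end{prop}
\begin{proof}
Let $C_{ij}$ be the normalized Hochschild cochain complex of $B^{\rm op}$ with coefficients in $\Hom_k(E_i,E_j)$. It computes $\Ext^*_B(E_i,E_j)$, and these complexes are composed by the cup product. Choose subspaces $V_{ij}$ with $C^1_{ij}=dC^0_{ij}\oplus V_{ij}$. For $n$-tuples $U=(U_i)$ and $W=(W_i)$ of finite dimensional vector spaces, put
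$$C(U,W)=\bigoplus_{i,j}\Hom_k(U_i,W_j)\otimes C_{ij}.$$
Define a graded subspace $C_+(U,W)$ as follows. In degree $0$ it is $\bigoplus_i\Hom_k(U_i,W_i)\otimes1$, in degree $1$ it is $\bigoplus_{i,j}\Hom_k(U_i,W_j)\otimes V_{ij}$, and in higher degrees it is all of $C(U,W)$.

Let $\calA$ be the category of pairs $(U,\alpha)$ such that $\alpha\in C_+^1(U,U)$ satisfies $d\alpha+\alpha^2=0$ and strictly lowers some finite filtration of the tuple $U$. A morphism $(U,\alpha)\to(W,\beta)$ is an $f\in C_+^0(U,W)$ with $f\alpha=\beta f$. After choosing bases of the $V_{ij}$, this is the category of nilpotent representations of a quiver with relations. So it is a $\Hom$-finite abelian length category, with one-dimensional simple objects $S_1,\dots,S_n$.

The equation $d\alpha+\alpha^2=0$ says that adding $\alpha$ to the action of $B$ on $\bigoplus_iU_i\otimes E_i$ gives another action. This defines an exact functor $G:\calA\to\modd B$ with $GS_i=E_i$. We claim that, for all objects $U=(U,\alpha)$ and $W=(W,\beta)$,
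\begin{equation}\label{eq:ext}
G:\Ext^1_\calA(U,W)\to\Ext^1_B(GU,GW)\quad\text{is bijective.}
\end{equation}

Give $C(U,W)$ the differential $z\mapsto dz+\beta z-(-1)^{|z|}z\alpha$. It becomes the Hochschild complex computing $\Ext^*_B(GU,GW)$. Then $C_+(U,W)$ is a subcomplex, and its first cohomology is $\Ext^1_\calA(U,W)$. The quotient complex is concentrated in degrees $0$ and $1$. The filtrations of $U$ and $W$ induce a finite filtration on it. The associated graded differential is induced by $d$, and is surjective by the choice of the $V_{ij}$. Hence the quotient has no first cohomology, and the map \eqref{eq:ext} is surjective.

For injectivity, consider the following two assertions together: the map \eqref{eq:ext} is injective, and $\Hom_\calA(U,W)\to\sHom_B(GU,GW)$ is surjective. For simple $U$ and $W$ they hold by the choice of the $V_{ij}$ and the assumption on the $E_i$. By the four lemma, applied to the long exact sequences in $\calA$ and in $\stmod B$, they pass together to extensions in either variable. This proves \eqref{eq:ext}.

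By \eqref{eq:ext}, the objects of $\stmod B$ isomorphic to some $GU$ are closed under extensions. So every object has this form. Choose $N_i$ with $GN_i\cong\Omega E_i$ in $\stmod B$. Choose an extension $0\to N_i\to P_i\to S_i\to0$ whose image under $G$ has an invertible connecting map in $\stmod B$. Then $GP_i$ is projective. By \eqref{eq:ext}, $P_i$ is both projective and injective in $\calA$.

Thus $\bigoplus_iP_i$ is a projective generator which is injective, and $\calA\simeq\modd R$ for a basic self-injective algebra $R$. The functor $G$ preserves projectives. No $E_i$ is projective, so $R$ has no simple block. The induced triangle functor $\stmod R\to\stmod B$ is dense, and it is fully faithful by \eqref{eq:ext}. It is of Morita type by Theorem \ref{thm:cited}(1).
\end{proof}

\section{Reconstruction from radical filtrations}\label{sec:rec}

Throughout this section $A$ is self-injective, $\ell=\ell(A)$ and $m\geq2\ell$.

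\subsection{Interleaved radical filtrations}
Let $N$ be a module with $NJ^\ell=0$ over any algebra. For $q\in\{2\ell-1,2\ell\}$ define a chain $N\la q\ra$ by
$$N\la q\ra_i=NJ^{\lceil(q-i)/2\rceil},$$
where $NJ^s=N$ for $s\leq0$. The formula gives $0$ for $i=0$ and $N$ for $i=m$. We abbreviate $N^-=N\la2\ell-1\ra$ and $N^+=N\la2\ell\ra$. For $\ell=2$ and $m=4$ these chains are
$$N^-=(NJ,NJ,N,N),\qquad N^+=(0,NJ,NJ,N).$$
The identity of $N$ is a morphism $\varepsilon:N^+\to N^-$. We identify a morphism of chains with its component in position $m$.

\begin{lem}\label{lem:hom}
Let $\Gamma$ be a self-injective algebra with $J^\ell=0$. Let $P=e\Gamma$ be indecomposable projective, and let $N$ be a $\Gamma$-module.
\begin{enumerate}
\item $\Hom(P^-,N^+)=\Hom_\Gamma(P,NJ)$.
\item Let $(X,Y)$ be $(P^+,N^+)$, $(P^-,N^-)$ or $(P^+,N^-)$. Every homomorphism $P\to N$ is a morphism $X\to Y$. If it vanishes in $\calT_m(\Gamma)$, then its image lies in $N\soc\Gamma$. In particular $\Hom(X,Y)=\Hom_\Gamma(P,N)$ if $N$ has no projective summands.
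\end{enumerate}
\end{lem}
\begin{proof}
Write $X=P\la q\ra$ and $Y=N\la q'\ra$. By definition of the chains, the morphisms $X\to Y$ in $\calS_m(\Gamma)$ are the maps $P\to NJ$ in case (1), and all maps $P\to N$ in case (2). It remains to examine a composite $X\to\iota_i\Gamma\to Y$. Put
$$s=\lceil(q-i+1)/2\rceil,\qquad s'=\lceil(q'-i)/2\rceil.$$
The first map annihilates $X_{i-1}=PJ^s$. So we may assume $s\geq1$, and the image $v\in\Gamma$ of $e$ satisfies $vJ^s=0$. The left and right annihilators of $J^s$ in the Frobenius algebra $\Gamma$ agree, because the Nakayama automorphism preserves $J^s$. Hence $J^sv=0$. The composite sends $e$ into $Y_iv=NJ^{s'}v$. In case (1) we have $s'=s$, so the composite is zero. In case (2) we have $s'\geq s-1$, and $J^{s-1}v\subseteq\soc\Gamma$.
\end{proof}

In the next two statements $R$ is self-injective, and $\Phi:\calT_m(A)\to\calT_m(R)$ is an equivalence extending $F$. We assume that $F$ induces a bijection between the isomorphism classes of simple modules.

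\begin{lem}\label{lem:radical}
Let $q\in\{2\ell-1,2\ell\}$. Let $N$ be an $A$-module which either has no projective summands or is indecomposable projective. Then $\Phi(N\la q\ra)\cong N'\la q\ra$ for an $R$-module $N'$ with $N'J^\ell=0$. In the first case $N'$ has no projective summands. In the second case $N'$ is the projective cover of $F(N/NJ)$.
\end{lem}
\begin{proof}
Put $X=N\la q\ra$. Represent $\Phi X$ by a chain $Y$ as in Lemma \ref{lem:basic}. By Lemma \ref{lem:compat}, $\gr_iY$ is the semisimple module corresponding to $\gr_iX$. In particular it vanishes unless $i\leq q$ and $i\equiv q\pmod2$. For these $i$ we prove by induction that $Y_{i-1}=Y_iJ$, and that $Y_i$ has no projective summands if $X_i$ has none. Note that $X_i$ has none for $i<q$, since it lies in $NJ$.

The module $Y_{i-1}$ is zero or equal to $Y_{i-2}$, so it has no projective summands. Let $S$ be a simple $A$-module. As $X_{i-1}=X_iJ$, the restriction map $\sHom_A(X_i,S)\to\sHom_A(X_{i-1},S)$ is zero. By Lemma \ref{lem:compat}, every map $Y_i\to FS$ is stably zero on $Y_{i-1}$, and hence zero on $Y_{i-1}$. Thus $Y_{i-1}\subseteq Y_iJ$. Equality holds because $\gr_iY$ is semisimple.

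The tops of $X_i$ and $Y_i$ now correspond under $F$. If $X_i$ has no projective summands, then
$$\dim\Hom_R(Y_i,FS)=\dim\Hom_A(X_i,S)=\dim\sHom_A(X_i,S)=\dim\sHom_R(Y_i,FS)$$
for all simple $S$. So $Y_i$ has no projective summands, which completes the induction.

We conclude that $Y=N'\la q\ra$ with $N'=Y_q$, and that $N'J^\ell=0$. If $N$ is projective, then so is $N'$ by Lemma \ref{lem:compat}, and its top is $\gr_qY\cong F(N/NJ)$.
\end{proof}

\begin{prop}\label{prop:rec}
The functor $F$ is isomorphic to the functor induced by an algebra isomorphism $A\to R$.
\end{prop}
\begin{proof}
Write $A=P_1\oplus\dots\oplus P_n$ with $P_i=e_iA$ indecomposable, and let $S_i$ be the top of $P_i$. Let $Q_i$ be the projective cover of $FS_i$. By Lemma \ref{lem:radical} we have $\ell(R)\leq\ell$, and we can fix isomorphisms $\Phi(P_i^\pm)\cong Q_i^\pm$.

By Lemma \ref{lem:hom}(2), the composite $P_i^+\xrightarrow{\varepsilon}P_i^-\to S_i^-$ is non-zero in $\calT_m(A)$. Its image under $\Phi$ is a non-zero composite $Q_i^+\to Q_i^-\to(FS_i)^-$. So $\Phi(\varepsilon)$ is represented by an automorphism of $Q_i$. After changing the isomorphism $\Phi(P_i^-)\cong Q_i^-$ by this automorphism, we have $\Phi(\varepsilon)=\varepsilon$ for every $i$.

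By Lemma \ref{lem:hom}(1), $\Phi$ induces linear bijections
$$\varphi:\rad(P_i,P_j)=\Hom(P_i^-,P_j^+)\longrightarrow\Hom(Q_i^-,Q_j^+)=\rad(Q_i,Q_j).$$
The product of radical maps $u:P_i\to P_j$ and $v:P_j\to P_h$ is the composite
$$P_i^-\xrightarrow{u}P_j^+\xrightarrow{\varepsilon}P_j^-\xrightarrow{v}P_h^+.$$
Therefore $\varphi(vu)=\varphi(v)\varphi(u)$. Setting $\varphi(1_{P_i})=1_{Q_i}$, we obtain an algebra isomorphism $\varphi:A\to R$. We use it to identify $R$ with $A$ and $Q_i$ with $P_i$.

Every morphism $P_i^+\to P_j^+$ is a linear combination of identities and composites $u\varepsilon$ with $u$ radical. So $\Phi$ now fixes all these morphisms. Let $N$ have no projective summands, and fix an isomorphism $\Phi(N^+)\cong (N')^+$ as in Lemma \ref{lem:radical}. By Lemma \ref{lem:hom}(2), $\Phi$ gives bijections
$$Ne_i=\Hom(P_i^+,N^+)\longrightarrow\Hom(P_i^+,(N')^+)=N'e_i.$$
They commute with precomposition, so they form an isomorphism of $A$-modules $\theta_N:N\to N'$.

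Let $g:N\to L$ be a map between modules without projective summands. Represent the image under $\Phi$ of $g:N^+\to L^+$ by $g':N'\to L'$. Functoriality of $\Phi$ gives $g'\theta_N=\theta_Lg$. By Lemma \ref{lem:compat} in position $m$, the stable class of $g'$ is naturally identified with $Fg:FN\to FL$. Hence $\theta$ is an isomorphism $\Id\cong F$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}

We begin with Theorem \ref{thm:B}. Stable equivalences of Morita type extend by Section \ref{subsec:morita}. Conversely, suppose that $\Phi$ extends $F$. Apply Lemma \ref{lem:compat} to a chain $(U\subseteq V=\dots=V)$. It shows that $FV$ is an extension of $F(V/U)$ by $FU$ in $\stmod B$. Hence the images under $F$ of the simple $A$-modules form a simple-minded system. Take $R$ and $G$ as in Proposition \ref{prop:sms}. Then $G_m^{-1}\Phi$ extends $G^{-1}F$, and $G^{-1}F$ matches the simple modules. By Proposition \ref{prop:rec}, $F$ is isomorphic to the composite of $G$ with an equivalence induced by an algebra isomorphism. So $F$ is of Morita type.

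In Theorem \ref{thm:A}, the implication $(1)\Rightarrow(2)$ is in Section \ref{subsec:morita}. For $(2)\Rightarrow(3)$, take $m+1$ to be a large prime. Under (3) we have $m\geq2\ell(A)\geq4$. Proposition \ref{prop:normal} then gives a stable equivalence which extends to $\calT_m$, and it is of Morita type by Theorem \ref{thm:B}. \qed

\section{The Calabi-Yau property}\label{sec:CY}

Let $A$ be a connected self-injective algebra. The same chains show that $\calT_m(A)$ distinguishes stable self-equivalences of Morita type.

\begin{prop}\label{prop:faithful}
Let $m\geq2\ell(A)$, and let $M$ induce a stable self-equivalence of Morita type of $A$. If $-\otimes_AM\cong\Id$ on $\calT_m(A)$, then $M$ is stably isomorphic to the bimodule $A$.
\end{prop}
\begin{proof}
The functor fixes each simple module in $\stmod A$. By Theorem \ref{thm:cited}(2) we may assume that it is $g_*$ for an automorphism $g$ of $A$. Changing $g$ by an inner automorphism, we may also assume $g(e_i)=e_i$ for all $i$. Then $g_*$ fixes the objects $P_i^\pm$ and the maps $\varepsilon$, and it acts by $g$ on $\Hom(P_i^-,P_j^+)=e_jJe_i$.

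The components of an isomorphism $\Id\to g_*$ at $P_i^\pm$ are represented by units $u_i^\pm$ of $e_iAe_i$. Naturality for $\varepsilon$ and Lemma \ref{lem:hom}(2) give $u_i^+-u_i^-\in\soc A$. Naturality for $v\in e_jJe_i$ and Lemma \ref{lem:hom}(1) give $g(v)u_i^-=u_j^+v$. Since $J\soc A=0$, we obtain $g(v)u_i^+=u_j^+v$. Thus $g$ is conjugation by $\sum_iu_i^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Tensoring a chain with a projective bimodule cover of $A$ shows that $[-1]\cong-\otimes_A\Omega_{A^e}(A)$ on $\calT_m(A)$. So a stable isomorphism between $(DA)^{\otimes_Ar}$ and $\Omega_{A^e}^{-s}(A)$ yields $\nu^r\cong[s]$ on $\calT_m(A)$ for every $m$. For $m\geq2\ell(A)$ the converse holds, by Proposition \ref{prop:faithful} applied to $(DA)^{\otimes_Ar}\otimes_A\Omega^s_{A^e}(A)$.

Now use \eqref{eq:serre}. We have $\tau\cong\rho[d-1]$ if and only if $\nu\cong[d+1]$, which gives (1). Some positive power of $\bS$ is a shift if and only if some positive power of $\nu$ is a shift, which gives (2).
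\end{proof}

\section{Examples}\label{sec:ex}

\subsection{A socle deformation}
Let $k$ be any field and let $\frac1a+\frac1b<\frac12$. For $u\in\Lambda_0$, write $u_{ij}$ for the coefficient of $x^iy^j$. Put $\omega=x^{a-1}y^{b-1}$ and $t(u)=u_{a-1,b-1}$. We realize $\Lambda_1$ as the vector space $\Lambda_0$ with the product
$$u*v=uv+u_{01}v_{10}\,\omega.$$
This product is associative, since both bracketings of $u*v*w$ equal
$$uvw+(u_{00}v_{01}w_{10}+u_{01}v_{00}w_{10}+u_{01}v_{10}w_{00})\,\omega.$$
The form $t(u*v)=t\big(u(v+v_{10}x^{a-1}y^{b-2})\big)$ is non-degenerate. Thus $\Lambda_1$ is a local Frobenius algebra. Its Nakayama automorphism $\mu$, defined by $t(u*v)=t(v*\mu(u))$, is
$$\mu(u)=u+u_{01}x^{a-2}y^{b-1}-u_{10}x^{a-1}y^{b-2}.$$

Let $\Lambda$ be $\Lambda_0$ or $\Lambda_1$. A {\bf flag} of rank $r$ is a chain of submodules
$$0=X_0\subseteq X_1\subseteq\dots\subseteq X_m\subseteq X_{m+1}=\Lambda^r.$$
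Morphisms of flags are matrices, acting on columns, which respect the chains. For $1\leq i\leq m+1$, let $\Pi_i$ be the flag of rank one with $\Lambda$ in the positions $\geq i$ and $0$ elsewhere. The morphisms $\Pi_i\to X$ are the columns in $X_i$. The morphisms $X\to\Pi_i$ are the rows which annihilate $X_{i-1}$. Let $\calP$ be the ideal of morphisms factoring through direct sums of the $\Pi_i$.

Since $\Lambda$ is an injective cogenerator, forgetting $X_{m+1}$ is a full and dense functor from flags to $\calT_m(\Lambda)$, with kernel $\calP$. We therefore identify $\calT_m(\Lambda)$ with the category of flags modulo $\calP$. Applying $\mu$ to all entries gives an autoequivalence $\mu_*$ of $\calT_m(\Lambda_1)$, which is isomorphic to $\nu^{-1}$.

\begin{prop}\label{prop:visible}
Let $m\geq a-1$, and let $r$ be an integer which is non-zero in $k$. Then $\nu^r\not\cong\Id$ on $\calT_m(\Lambda_1)$.
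\end{prop}
\begin{proof}
For $1\leq j\leq a-1$, let $I_j$ be spanned by the monomials divisible by $x^j$. It is a $\mu$-stable ideal of $\Lambda_1$. Its left annihilator contains $I_{a-j}$, and equals $I_{a-j}$ by a dimension count. Let $X$ be the flag of rank one with $X_i=I_{a-i}$ for $1\leq i\leq a-1$ and $X_i=I_1$ for $a-1\leq i\leq m$.

The endomorphism ring of $X$ is $\Lambda_1$. The ideal $\calP(X,X)$ is spanned by the products $h*g$ with $h\in X_i$ and $g*X_{i-1}=0$. All of these lie in $I_{a-1}$, and $i=1$ gives the whole of $I_{a-1}$. So the endomorphism ring of $X$ in $\calT_m(\Lambda_1)$ is the commutative ring
$$\Lambda_1/I_{a-1}=k[x,y]/(x^{a-1},y^b).$$
We have $\mu_*X=X$, and $\mu_*^r$ sends $y$ to $y+rx^{a-2}y^{b-1}\neq y$ in this ring. This automorphism is not inner, so $\mu_*^r\not\cong\Id$.
\end{proof}

\subsection{Lattices and connections}
In this subsection and the next, assume that $\frac1a+\frac1b<\frac1{m+1}$. Choose positive real numbers $\alpha,\beta$ which are linearly independent over $\mathbb Q$, and so close to $\frac1a,\frac1b$ that $(m+1)(\alpha+\beta)<\min(a\alpha,b\beta)$. Let $K$ be the field of Hahn series in the monomials $x^iy^j$, $(i,j)\in\mathbb Z^2$, for the valuation $\mathrm v(x^iy^j)=i\alpha+j\beta$. Let $O$ be its valuation ring. The value group is dense in $\mathbb R$, so there is a monomial $\theta$ with
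$$\alpha+\beta<\mathrm v(\theta),\qquad (m+1)\mathrm v(\theta)\leq\min(a\alpha,b\beta).$$
Put $\bar O=O/\theta^{m+1}O$. There is an algebra homomorphism $\Lambda_0\to\bar O$, written $u\mapsto\bar u$, which we call reduction. The derivations $\partial_1=x\,\partial/\partial x$ and $\partial_2=y\,\partial/\partial y$ of $K$ do not lower valuations. So they preserve all ideals of $O$ and act on $\bar O$.

Let $\res:\bar O\to k$ take the coefficient of $xy$. It vanishes on $\theta\bar O$. For $w\in\bar O$ define $w^\sharp\in\Lambda_0$ by
$$t(uw^\sharp)=\res(\bar uw)\quad\text{for all }u\in\Lambda_0.$$
Then $(\bar uw)^\sharp=uw^\sharp$ and $1^\sharp=x^{a-2}y^{b-2}$. So $\mathfrak n=\bar O^\sharp$ is an ideal containing $\omega$. The coefficient of $x^{a-1-i}y^{b-1-j}$ in $w^\sharp$ is $\res(x^iy^jw)$, which vanishes if $i\alpha+j\beta>\alpha+\beta$. Thus every monomial occurring in $w^\sharp$ has valuation at least
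$$(a-2)\alpha+(b-2)\beta>2m\,\mathrm v(\theta)\geq(m+1)\mathrm v(\theta).$$
It follows that $\mathfrak n$ reduces to zero, that $\mathfrak n^2=0$, and that $\mathfrak n\subseteq J^2$. Consequently reduction is also an algebra homomorphism on $\Lambda_1$, and the two products agree when one factor lies in $\mathfrak n$.

We apply all these operations to matrices entrywise. The value of $1^\sharp$ gives
\begin{equation}\label{eq:sharp}
g*f=gf+(\partial_2\bar g\cdot\partial_1\bar f)^\sharp,\qquad \mu(f)=f+(\partial_2\bar f-\partial_1\bar f)^\sharp.
\end{equation}

Let $X$ be a flag of rank $r$ over $\Lambda_0$ or $\Lambda_1$. Let $\tilde X_i\subseteq O^r$ be the preimage of the $\bar O$-span of the reduction of $X_i$. Define
$$L_X=\sum_{i=1}^{m+1}\theta^i\tilde X_i.$$
This is a finitely generated submodule of $O^r$ containing $\tilde X_0=\theta^{m+1}O^r$. So it is free of rank $r$. For flags $X$ and $Y$, let $H(X,Y)$ be the set of matrices over $\bar O$ having a lift to $O$ which maps $L_X$ into $L_Y$. Every lift then has this property. These sets are closed under composition, and $H(X,Y)$ contains the reduction of each morphism $X\to Y$.

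\begin{lem}\label{lem:key}
Let $X$ and $Y$ be flags over $\Lambda\in\{\Lambda_0,\Lambda_1\}$. If $w\in H(X,Y)$, then $w^\sharp\in\calP(X,Y)$.
\end{lem}
\begin{proof}
We treat $\Lambda_1$. For $\Lambda_0$, use its product and replace $\mu$ by the identity. The pairing $\la\psi,f\ra=t(\tr(\psi*f))$ between matrices of transposed sizes is non-degenerate. So it suffices to show that $\la\psi,w^\sharp\ra=0$ whenever $\la\psi,\calP(X,Y)\ra=0$.

Let $1\leq i\leq m+1$, let $h\in Y_i$, and let $g$ be a row annihilating $X_{i-1}$. Then
$$0=\la\psi,h*g\ra=t\big(g*\mu(\psi*h)\big).$$
Replacing $g$ by its left multiples gives $g*\mu(\psi*h)=0$. As $\Lambda_1$ is a cogenerator, it follows that $\mu(\psi*h)\in X_{i-1}$. Now $\mu$ does not change reductions. So a lift $\tilde\psi$ of $\bar\psi$ maps $\tilde Y_i$ into $\tilde X_{i-1}$, and
$$\tilde\psi L_Y\subseteq\theta\sum_{i=0}^m\theta^i\tilde X_i\subseteq\theta L_X.$$
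If $\tilde w$ is a lift of $w$, then $\tilde\psi\tilde w$ maps the free module $L_X$ into $\theta L_X$. Its trace therefore lies in $\theta O$. Hence $\la\psi,w^\sharp\ra=\res\tr(\bar\psi w)=0$.
\end{proof}

By the elementary divisor theorem for valuation rings, $L_X=U\Delta O^r$ with $U\in\mathrm{GL}_r(O)$ and $\Delta$ diagonal. Fix such a matrix $U$ depending only on the lattice $L_X$, with $U=1$ in rank one. For $p=1,2$ put $C_p^X=-\partial_p(U)U^{-1}$, a matrix over $O$. The connection
$$\partial_p+C_p^X=U\circ\partial_p\circ U^{-1}$$
preserves $L_X$. For a matrix $w$ over $\bar O$, of the size of a morphism $X\to Y$, put
$$\nabla_pw=\partial_pw+C_p^Yw-wC_p^X.$$
This is the commutator of $w$ with the two connections. So $\nabla_p$ satisfies the Leibniz rule and preserves $H(X,Y)$.

\subsection{Short chains}

\begin{prop}\label{prop:invisible}
We have $\nu\cong\Id$ on $\calT_m(\Lambda_1)$.
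\end{prop}
\begin{proof}
For a flag $X$ put $\eta_X=1+(C_2^X-C_1^X)^\sharp$, which is invertible. By \eqref{eq:sharp}, every morphism $f:X\to Y$ satisfies
$$\eta_Y*\mu(f)*\eta_X^{-1}=f+(\nabla_2\bar f-\nabla_1\bar f)^\sharp.$$
The last term lies in $\calP(X,Y)$ by Lemma \ref{lem:key}. Take $X=\Pi_i$, for which $\eta_X=1$. The formula shows that $\eta_Y*\mu(Y_i)\subseteq Y_i$, and equality holds by dimension. So $\eta_Y$ is an isomorphism of flags $\mu_*Y\to Y$. For general $X$, the formula says that $\eta$ is natural modulo $\calP$.
\end{proof}

\begin{prop}\label{prop:equiv}
There is an equivalence $\calT_m(\Lambda_0)\to\calT_m(\Lambda_1)$ which extends a stable equivalence $F$ with $F(k)\cong k$.
\end{prop}
\begin{proof}
Let $X$ and $Y$ be flags. For all matrices $w$ over $\bar O$ and $f$ over $\Lambda_0$, of the size of a morphism $X\to Y$, put
$$c(w)=\partial_2w\cdot C_1^X-C_2^Y\cdot\nabla_1w,\qquad \Theta(f)=f+c(\bar f)^\sharp.$$
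The map $\Theta$ is a linear bijection which depends only on $L_X$ and $L_Y$. It preserves reductions, and it fixes identity morphisms and matrices over $\mathfrak n$.

Let $w'$ have the size of a morphism $Y\to Z$. The Leibniz rule gives
\begin{align*}
c(w')w+w'c(w)-c(w'w)&=\partial_2w'\cdot(C_1^Yw-wC_1^X)+(C_2^Zw'-w'C_2^Y)\cdot\nabla_1w\\
&=\nabla_2w'\cdot\nabla_1w-\partial_2w'\cdot\partial_1w.
\end{align*}
Put $e(g,f)=(\nabla_2\bar g\cdot\nabla_1\bar f)^\sharp$. With \eqref{eq:sharp} we obtain
\begin{equation}\label{eq:theta}
\Theta(g)*\Theta(f)=\Theta(gf)+e(g,f)=\Theta\big(gf+e(g,f)\big).
\end{equation}
If $f$ and $g$ are morphisms of flags, then $e(g,f)\in\calP$ by Lemma \ref{lem:key}.

For a flag $X$ over $\Lambda_0$ put $X'_i=\Theta(X_i)$, regarding columns as morphisms $\Pi_i\to X$. The connection matrices of $\Pi_i$ are zero. So $\Theta$ acts on columns independently of $i$, and the $X_i'$ form a chain. For $z\in X_i$, $u\in\Lambda_1$ and a morphism $f:X\to Y$, formula \eqref{eq:theta} gives
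$$\Theta(z)*u=\Theta\big(zu+e(z,u)\big)\in X_i',\qquad \Theta(f)*\Theta(z)=\Theta\big(fz+e(f,z)\big)\in Y'_i.$$
Thus $X'$ is a flag over $\Lambda_1$, and $\Theta(f)$ is a morphism $X'\to Y'$. Moreover $L_{X'}=L_X$ and $\Pi_i'=\Pi_i$. By \eqref{eq:theta} and Lemma \ref{lem:key} for $\Lambda_1$, the map $\Theta$ respects composition modulo $\calP$. In particular it maps $\calP$ into $\calP$, and it defines a functor $\calT_m(\Lambda_0)\to\calT_m(\Lambda_1)$.

Formula \eqref{eq:theta} can be rewritten as
$$\Theta^{-1}(g)\,\Theta^{-1}(f)=\Theta^{-1}(g*f)-e(g,f)=\Theta^{-1}\big(g*f-e(g,f)\big).$$
Hence the same argument shows that $\Theta^{-1}$ defines a functor in the opposite direction. Neither construction changes the lattices, so the two functors are mutually inverse. Both preserve the flags with $X_1=\dots=X_m$, and both fix the flags of rank one. This gives the assertions about $F$.
\end{proof}

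\subsection{Proof of Theorem \ref{thm:D}}
Part (1) follows from Propositions \ref{prop:invisible} and \ref{prop:equiv} together with \eqref{eq:serre}.

For (2), let $m\geq a-1$. Proposition \ref{prop:visible} gives $\nu\not\cong\Id$, so $\tau\not\cong\rho[-2]$. Next we check that the $\Lambda_1$-module $k$ is not periodic. By part (1) for chains of length one, $\Omega$ is the Serre functor of $\stmod\Lambda_1$, as it is of $\stmod\Lambda_0$. So the equivalence $F$ of Proposition \ref{prop:equiv} commutes with $\Omega$. The Betti numbers of $k$ over $\Lambda_0$ are unbounded, and hence $k$ is periodic over neither algebra.

Now let $\operatorname{char}k=0$, and suppose that $\calT_m(\Lambda_1)$ is fractionally Calabi-Yau. By \eqref{eq:serre} we have $\nu^r\cong[s]$ for some $r\geq1$ and some $s$. Evaluating at $\iota_1k$ gives $s=0$. This contradicts Proposition \ref{prop:visible}.

For (3), a stable equivalence of Morita type would induce an equivalence $\calT_{a-1}(\Lambda_0)\to\calT_{a-1}(\Lambda_1)$ commuting with $\nu$, by Section \ref{subsec:morita}. But $\nu\cong\Id$ on the first category, since $\Lambda_0$ is symmetric, while $\nu\not\cong\Id$ on the second by Proposition \ref{prop:visible}. \qed

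\end{document}
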